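\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ang}[1]{\left\langle #1 \right\rangle}
\newcommand{\p}{\partial}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\Sect{Sect}
\DeclareMathOperator\Hess{Hess}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[Minimal graphic functions under Ricci bounds]{Liouville theorems and gradient estimates for minimal graphic functions under Ricci curvature bounds}
\author{Claude}
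\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that entire solutions of the minimal graph equation that are bounded from below are constant if the Ricci curvature has a quadratically decaying lower bound and harmonic functions satisfy Harnack's inequality on large balls. No growth assumption is needed. This covers one-ended manifolds of asymptotically non-negative sectional curvature. For these we show that the decay condition cannot be weakened in dimensions $n\ge3$, and that sectional curvature cannot be replaced by Ricci curvature in dimensions $n\ge5$. We also prove the Bombieri--De Giorgi--Miranda gradient estimate under a lower Ricci bound alone, which settles a conjecture of Colombo, Gama, Mari, and Rigoli. Finally, when the Ricci curvature is bounded from below, non-constant bounded entire solutions exist exactly when non-constant bounded harmonic functions do.
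\end{abstract}
\maketitle

\section{Introduction}

Which complete Riemannian manifolds $M$ carry non-constant entire solutions of the minimal graph equation
\begin{equation}\label{mse}
\dv\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0
\end{equation}
that are bounded, or bounded on one side? On $\R^n$ there are none, by the gradient estimate of Bombieri, De Giorgi, and Miranda \cite{BDM}. Casteras, Heinonen, and Holopainen \cite[Theorem 1.1 and Corollary 1.3]{CHH} studied manifolds with one end and asymptotically non-negative sectional curvature (see Definition~\ref{notions}). They proved that a solution is constant if it is bounded from below and grows at most linearly, or if $|u|=o(r^\kappa)$ for a small $\kappa>0$. Here and below, $r$ is the distance to a fixed point $o\in M$.

Most of the later progress concerns manifolds with $\Ric\ge0$. Improving on \cite{RSS}, Ding \cite{D1} and Colombo, Magliaro, Mari, and Rigoli \cite{CMMR} showed that positive solutions on such manifolds are constant. After the work \cite{CMR}, Ding \cite{D3} proved that it suffices to assume $u^-=o(r)$, where $u^-=\max\{-u,0\}$. The result of \cite{D1} holds more generally if volume doubling and the $L^1$-Poincar\'e inequality are valid uniformly on all balls.

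Our first theorem deduces the Liouville property for \eqref{mse} from a property of harmonic functions.

\begin{thm}\label{main}
Let $M$ be a complete $n$-dimensional Riemannian manifold with
\begin{equation}\label{qrd}
\Ric\ge-\frac{K}{(1+r)^2}
\end{equation}
for some $K\ge0$. Suppose that there is a constant $C_H$ such that, for all large $R$, every non-negative harmonic function $h$ in $B(o,2R)$ satisfies
\begin{equation}\label{harn}
\sup_{B(o,R)}h\le C_H\inf_{B(o,R)}h.
\end{equation}
Then there exists $\kappa=\kappa(n,K,C_H)\in(0,1]$ such that every solution $u\colon M\to\R$ of \eqref{mse} with $u^-=o(r^\kappa)$ is constant. In particular, every solution that is bounded from below is constant.
\end{thm}

We assume no upper bound for $u$, no bound for the sectional curvature, and no global doubling or Poincar\'e inequality. Case (a) of the next corollary contains both results of \cite{CHH} quoted above.

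\begin{cor}\label{oneend}
Let $M$ be a complete Riemannian manifold with only one end. Suppose that $M$ has either
\begin{enumerate}
\item[(a)] asymptotically non-negative sectional curvature, or
\item[(b)] non-negative Ricci curvature outside a compact set and finite first Betti number.
\end{enumerate}
Then there is $\kappa>0$ such that every entire solution of \eqref{mse} with $u^-=o(r^\kappa)$ is constant.
\end{cor}

The proof of Theorem~\ref{main} has two ingredients. The first is the following gradient estimate.

\begin{thm}\label{gradest}
Let $M$ be complete and $n$-dimensional, and suppose that $\Ric\ge-K/R^2$ in $B(p,R)$ for some $K\ge0$. Then every non-negative solution of \eqref{mse} in $B(p,R)$ satisfies
\[
\sqrt{1+|\nabla u(p)|^2}\le\exp\Big[C\Big(1+\frac{u(p)}{R}\Big)\Big],\qquad C=C(n,K).
\]
\end{thm}

This is the form of the Euclidean estimate in \cite{BDM}, and the exponential dependence on $u(p)/R$ is sharp already in $\R^2$ \cite{Fi}. The local estimates in \cite{Sp}, \cite{RSS}, \cite{CHH}, \cite{CGMR}, and \cite{LX} require a bound for the sectional curvature, for an intermediate Ricci curvature, or for the Hessian of the distance function. The closest result is due to Ding \cite{D2}, who obtained the estimate by Cheeger--Colding theory, with a constant that also depends on a lower bound for $R^{-n}|B(p,R)|$. Removing this dependence proves the conjecture of Colombo, Gama, Mari, and Rigoli \cite[Conjecture 3]{CGMR}.

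\begin{cor}\label{split}
Let $M$ be complete with $\Ric\ge0$, and let $u$ be an entire solution of \eqref{mse} with $u\ge-a(1+r)$ for some $a\ge0$. Then $|\nabla u|\le e^{C(n)(1+a)}$. If $u$ is not constant, every tangent cone of $M$ at infinity splits off a line.
\end{cor}

The conjecture was known under Euclidean volume growth \cite{D2}, under an additional curvature bound \cite{CGMR}, and for small $a$ \cite{D3}.

The second ingredient is an inf-convolution that turns solutions of \eqref{mse} into superharmonic functions. It also works in the opposite direction, and so it reduces the existence of bounded solutions to the linear problem.

\begin{thm}\label{equiv}
Let $M$ be a complete Riemannian manifold whose Ricci curvature is bounded from below. Then \eqref{mse} has a non-constant bounded entire solution if and only if $M$ carries a non-constant bounded harmonic function.
\end{thm}

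Using Theorem~\ref{equiv}, we show that the curvature assumption in Corollary~\ref{oneend}(a) is optimal in two respects.

\begin{thm}\label{examples}
In each of the following cases there is a complete $n$-dimensional manifold with only one end on which \eqref{mse} has a non-constant bounded entire solution, and which satisfies the stated curvature condition.
\begin{enumerate}
\item[(a)] $n\ge3$ and $\Sect\ge-\lambda(r)$, where $\lambda\colon[0,\infty)\to[0,\infty)$ is any prescribed continuous non-increasing function with $\int_0^\infty s\lambda(s)\,ds=\infty$.
\item[(b)] $n\ge5$ and the Ricci curvature is asymptotically non-negative.
\end{enumerate}
\end{thm}

Corollary~\ref{oneend}(a) and Theorem~\ref{examples}(a) together give an exact criterion.

\begin{cor}
Let $n\ge3$ and let $\lambda\colon[0,\infty)\to[0,\infty)$ be continuous and non-increasing. The following are equivalent.
\begin{enumerate}
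\item[(i)] On every complete $n$-manifold with only one end and $\Sect\ge-\lambda(r)$, all entire solutions of \eqref{mse} that are bounded from below are constant.
\item[(ii)] $\int_0^\infty s\lambda(s)\,ds<\infty$.
\end{enumerate}
\end{cor}

The same integral governs the finiteness of topology in the work of Abresch \cite{Ab}. Theorem~\ref{examples}(a) fails for $n=2$, by Theorem~\ref{equiv}, since a surface with curvature at least $-1/(r^2\log r)$ at infinity is parabolic \cite[Theorem 5.1]{CHH}. We do not determine the best exponent $\kappa$ in Theorem~\ref{main}, and we leave Theorem~\ref{examples}(b) open for $n=3,4$.

\section{Preliminaries and definitions}

Throughout, $M$ is complete, connected, and of dimension $n\ge2$. Solutions of \eqref{mse} are of class $C^2$, and hence smooth. The measure of a set $E$ is denoted by $|E|$. The positive constants $c$ and $C$ may change from line to line.

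\begin{defin}\label{notions}
The manifold $M$ has \emph{only one end} if the complement of each compact set has exactly one unbounded component. It has \emph{asymptotically non-negative sectional curvature} if $\Sect\ge-\lambda(r)$ for a continuous non-increasing function $\lambda\ge0$ with $\int_0^\infty s\lambda(s)\,ds<\infty$. \emph{Asymptotically non-negative Ricci curvature} is defined in the same way, with $\Ric\ge-\lambda(r)$.
\end{defin}

We need the following part of a theorem of Grigor'yan and Saloff-Coste.

\begin{thm}[{\cite[Theorem 1.1]{GS}}]\label{gs}
Under the assumptions of Corollary~\ref{oneend}, non-negative harmonic functions satisfy Harnack's inequality on all balls of $M$ with a uniform constant. In particular, \eqref{harn} holds.
\end{thm}

Next we list some standard consequences of the Bishop--Gromov theorem, Buser's inequality \cite{Bu}, and Moser iteration; see \cite{SC}. Suppose that $\Ric\ge-K/\rho^2$ in the ball $B(x,10\rho)$ of a complete $\nu$-dimensional manifold, and let $B=B(x,\rho)$. The following hold with positive constants $C$ and $\delta$ depending only on $\nu$ and $K$.
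\begin{enumerate}
\item[(VD)] $|B(x,10\rho)|\le C|B|$.
\item[(SI)] If $\nu\ge3$ and $F\in C_0^\infty(B)$, then
\[
\Big(\frac1{|B|}\int_B|F|^{\frac{2\nu}{\nu-2}}\Big)^{\frac{\nu-2}{\nu}}\le\frac C{|B|}\int_B\big(\rho^2|\nabla F|^2+F^2\big).
\]
\item[(WH)] If $s\ge0$ is superharmonic in $B(x,10\rho)$, then $\big(|B|^{-1}\int_Bs^\delta\big)^{1/\delta}\le C\inf_Bs$.
\item[(MH)] If $v\ge0$ solves $\dv(a\nabla v)=0$ in $B(x,10\rho)$, where $0<a_0\le a\le1$, then $\sup_Bv\le C\inf_Bv$. Here $C$ also depends on $a_0$.
\end{enumerate}

Equation \eqref{mse} is equivalent to $\cM u=0$, where
\[
\cM u=\Delta u-\frac{\Hess u(\nabla u,\nabla u)}{1+|\nabla u|^2}.
\]
Let $\cF$ be either $\Delta$ or $\cM$. A $C^2$ function $\psi$ \emph{touches $w$ from below at $x$} if $\psi\le w$ near $x$ and $\psi(x)=w(x)$. A continuous function $w$ is a \emph{supersolution} for $\cF$ if $\cF\psi(x)\le0$ for all such $\psi$ and $x$. It is a \emph{subsolution} if $-w$ is a supersolution. The supersolutions for $\Delta$ are the usual continuous superharmonic functions.

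\begin{lem}\label{perron}
If $v$ is a subsolution and $w$ is a supersolution for $\cF$ on $M$, and $v\le w$, then there is an entire solution of $\cF u=0$ with $v\le u\le w$.
\end{lem}

\begin{proof}
Let $B$ be a small geodesic ball and let $z\in C^2(B)\cap C(\bar B)$ be a solution with $z\le w$ on $\p B$. We claim that $z\le w$ in $B$. Otherwise $\max_{\bar B'}(z-w)>\max_{\p B'}(z-w)$ for a smaller concentric ball $B'$. The linearization of $\cF$ at $z$ is uniformly elliptic on $\bar B'$. Hence, in local coordinates, $\tilde z=z+\ve e^{Lx^1}$ satisfies $\cF\tilde z>0$ on $\bar B'$ if $L$ is large and then $\ve>0$ is small. For small $\ve$ the function $\tilde z-w$ still has an interior maximum, which is a contradiction. The analogous comparison holds for $v$.

The Dirichlet problem with continuous data is solvable on small geodesic balls, and bounded families of solutions are locally precompact in $C^2$; for $\cM$ see \cite{Sp}. Moreover, the difference of two solutions obeys the strong maximum principle. Therefore Perron's method \cite[Section 2.8]{GT} applies, and the supremum of all subfunctions lying below $w$ is the desired solution.
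\end{proof}

\section{Non-existence results for the minimal graph equation}

\subsection{Gradient estimate}

Let $u$ be as in Theorem~\ref{gradest}, and put $m=100\,u(p)/R$. After scaling the metric and $u$, and subtracting a constant from $u$, we may assume that
\[
u(p)=0,\qquad u\ge-m\quad\text{and}\quad\Ric\ge-K\quad\text{in }B(p,100).
\]
Let $S\subset M\times\R$ be the graph of $u$, let $W=\sqrt{1+|\nabla u|^2}$, and let $N=(\p_t-\nabla u)/W$ be the upward unit normal. We write $\nabla^S$ and $\Delta^S$ for the operators of $S$, and $\bar\nabla$ for the connection of $M\times\R$. Set
\[
B_\rho=B(p,\rho),\qquad Z_\rho=B_\rho\times(-\rho,\rho),\qquad S_\rho=S\cap Z_\rho,
\]
and let $\Omega_+$ and $\Omega_-$ be the parts of $Z_3$ above and below $S$. Until the end of the proof of Theorem~\ref{gradest}, \emph{the measures of $M$, $S$, and $M\times\R$ are all divided by the volume of $B_1$}. Constants depend only on $n$ and $K$.

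By \eqref{mse}, the unit vector field $N$, extended independently of $t$, is divergence free. The divergence theorem therefore gives the trace inequality
\begin{equation}\label{trace}
\int_{S_3}g\le\int_{\Omega_\pm}|\bar\nabla g|
\end{equation}
for all $g\ge0$ that are Lipschitz on $\Omega_\pm\cup S_3$ and vanish outside a compact subset of $Z_3$.

Let $F\in C_0^\infty(Z_3)$. We apply (SI) in the ball of radius $5$ about $(p,0)$ in $M\times\R$, and use $\|F\|_2\le6\|\p_tF\|_2$. This gives $\|F\|_{2(n+1)/(n-1)}\le C\|\bar\nabla F\|_2$. Taking $g=|F|^{2n/(n-1)}$ in \eqref{trace} and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{tracesob}
\|F\|_{L^{2n/(n-1)}(S_3)}\le C\|\bar\nabla F\|_{L^2(Z_3)}.
\end{equation}
By density, this holds for all $F\in H^1_0(Z_3)$.

The main step is a Faber--Krahn inequality on the graph. Its proof builds on the idea of Choi and Wang \cite{CW}, who applied Reilly's formula to a harmonic extension in order to estimate the first eigenvalue of a closed embedded minimal hypersurface.

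\begin{prop}\label{fk}
Every Lipschitz function $\phi\ge0$ with compact support in $S_1$ satisfies
\[
\int_S\phi^2\le C\,|\{\phi>0\}|^{2/n}\int_S\big(|\nabla^S\phi|^2+\phi^2\big).
\]
\end{prop}

\begin{proof}
By smoothing $(\phi-\ve)^+$ inside $\{\phi>0\}$, we may assume that $\phi$ is smooth. Normalize $\int_S\phi^2=1$ and put $\Lambda^2=1+\int_S|\nabla^S\phi|^2$. For $\tau>0$, let $F$ minimize the continuous, coercive, convex functional
\[
\int_{Z_3}|\bar\nabla F|^2+\tau\int_{S_3}(F-\phi)^2
\]
on $H^1_0(Z_3)$, and let $f$ be the trace of $F$ on $S_3$. Comparison with the zero function shows that
\begin{equation}\label{energy}
\int_{Z_3}|\bar\nabla F|^2\le\tau,\qquad\int_{S_3}(\phi-f)^2\le1.
\end{equation}
The restrictions $F_\pm=F|\Omega_\pm$ are harmonic. If $\nu_\pm=\mp N$ are the outer normals of $\Omega_\pm$, then
\begin{equation}\label{jump}
\p_{\nu_+}F_++\p_{\nu_-}F_-=h:=\tau(\phi-f)\quad\text{on }S_3.
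\end{equation}
By the regularity theory for transmission problems \cite[Theorem 4.20]{Mc}, $h\in H^{j+1/2}_{\rm loc}$ implies that $F_\pm$ is locally of class $H^{j+2}$ up to $S_3$. In turn, this gives $h\in H^{j+3/2}_{\rm loc}$. Starting from $j=0$, we see that $F_\pm$ is smooth up to $S_3$.

Since $S$ is minimal and $F_\pm$ is harmonic, $\Hess F_\pm(\nu_\pm,\nu_\pm)=-\Delta^Sf$. Hence, on $S_3$,
\[
\Hess F_\pm(\bar\nabla F_\pm,\nu_\pm)
=\ang{\nabla^Sf,\nabla^S\p_{\nu_\pm}F_\pm}-\ang{\nabla^Sf,\bar\nabla_{\nabla^Sf}\nu_\pm}-(\p_{\nu_\pm}F_\pm)\Delta^Sf.
\]
When we add these two identities, the terms with the second fundamental form cancel. The sum is $\ang{\nabla^Sf,\nabla^Sh}-h\Delta^Sf$.

Let $0\le\eta\le1$ be a $1$-Lipschitz function that equals $1$ in $Z_1$ and $0$ outside $Z_2$, and put
\[
I=\sum_\pm\int_{\Omega_\pm}\eta^2|\Hess F_\pm|^2.
\]
We multiply Bochner's formula for $F_\pm$ by $\eta^2$, integrate over $\Omega_\pm$, and add the results. In view of \eqref{energy},
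\[
I\le K\tau+2\sqrt{\tau I}+\int_S\eta^2\big(\ang{\nabla^Sf,\nabla^Sh}-h\Delta^Sf\big).
\]
After an integration by parts on $S$, the last integral equals
\begin{multline*}
2\tau\int_S\Big(\eta^2\ang{\nabla^Sf,\nabla^S\phi}-\eta^2|\nabla^Sf|^2+\eta(\phi-f)\ang{\nabla^S\eta,\nabla^Sf}\Big)\\
\le\tau\int_{S_3}\big(|\nabla^S\phi|^2+(\phi-f)^2\big)\le\tau\Lambda^2.
\end{multline*}
Thus $I\le C\tau\Lambda^2$. Now \eqref{jump}, together with \eqref{trace} for $g=\eta^2|\bar\nabla F_\pm|^2$, yields
\[
\tau^2\int_{S_1}(\phi-f)^2\le2\sum_\pm\int_S\eta^2|\bar\nabla F_\pm|^2\le4\tau+4\sqrt{\tau I}\le C_1\tau\Lambda,
\]
where $C_1=C_1(n,K)$. We choose $\tau=4C_1\Lambda$, so that $\|\phi-f\|_{L^2(S_1)}\le1/2$. With $E=\{\phi>0\}$, H\"older's inequality, \eqref{tracesob}, and \eqref{energy} give
\[
\tfrac12\le\|f\|_{L^2(E)}\le|E|^{\frac1{2n}}\|f\|_{L^{2n/(n-1)}(S_3)}\le C|E|^{\frac1{2n}}\Lambda^{1/2}.
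\]
The fourth power of this inequality is the claim.
\end{proof}

A mean value inequality follows by De Giorgi's iteration.

\begin{lem}\label{mvi}
If $\omega\ge0$ is smooth on $S$ and $\Delta^S\omega\ge0$, then $\omega(p,0)\le C\int_{S_1}\omega$.
\end{lem}

\begin{proof}
Let $0<\rho<\rho+\sigma\le1/2$ and $k>0$. Put
\[
\rho_j=\rho+2^{-j}\sigma,\qquad k_j=(1-2^{-j})k,\qquad y_j=k^{-2}\int_{S_{\rho_j}}\big((\omega-k_j)^+\big)^2.
\]
Let $\zeta$ be a cut-off function that equals $1$ in $Z_{\rho_{j+1}}$ and $0$ outside $Z_{\rho_j}$, with Lipschitz constant $2^{j+1}/\sigma$. For $\phi=\zeta(\omega-k_{j+1})^+$, subharmonicity gives
\[
\int_S|\nabla^S\phi|^2\le\int_S|\nabla^S\zeta|^2\big((\omega-k_{j+1})^+\big)^2\le4^{j+1}\sigma^{-2}k^2y_j.
\]
Also $|\{\phi>0\}|\le4^{j+1}y_j$. By Proposition~\ref{fk}, $y_{j+1}\le C16^j\sigma^{-2}y_j^{1+2/n}$. It follows that $y_j\to0$ whenever $y_0\le c\sigma^n$. Hence
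\[
\sup_{S_\rho}\omega\le C\Big(\sigma^{-n}\int_{S_{\rho+\sigma}}\omega^2\Big)^{1/2}\le\frac12\sup_{S_{\rho+\sigma}}\omega+C\sigma^{-n}\int_{S_1}\omega.
\]
We iterate this along the radii $\frac12-\frac14(\frac34)^{i/n}$, $i\ge0$. The resulting series converges, and the lemma follows.
\end{proof}

The remaining step is the classical integral estimate of \cite{BDM}; compare \cite[Section 16.2]{GT}.

\begin{proof}[Proof of Theorem~\ref{gradest}]
We identify functions on $B_{100}$ with functions on $S$, and put $w=\log W$. The Jacobi equation for $1/W=\ang{N,\p_t}$ gives
\begin{equation}\label{jacobi}
\Delta^Sw=|\nabla^Sw|^2+|A|^2+\frac{\Ric(\nabla u,\nabla u)}{W^2}\ge|\nabla^Sw|^2-K|\nabla^Su|^2,
\end{equation}
where $A$ is the second fundamental form of $S$. As $\Delta^Su=0$, the function $w+Ku^2/2$ is subharmonic on $S$. By Lemma~\ref{mvi},
\begin{equation}\label{wp}
w(p)\le C\int_{S_1}(w+1).
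\end{equation}

For $i=1,2,3$, let $0\le\zeta_i\le1$ be a $1$-Lipschitz function on $M$ that equals $1$ in $B_i$ and $0$ outside $B_{i+1}$. Let $a<b$. Testing \eqref{mse} with $\zeta_3\min\{(u-a)^+,b-a\}$ and using $W\le1+|\nabla u|^2/W$, we get
\begin{equation}\label{area}
\int_{B_3\cap\{a<u<b\}}W\le(1+b-a)|B_4|\le C(1+b-a).
\end{equation}
In particular, $|S_1|\le C$. Let $T$ and $T'$ be the parts of $S$ over $B_2\cap\{u<1\}$ and $B_3\cap\{u<2\}$, respectively. Since $u\ge-m$, \eqref{area} gives $|T|\le|T'|\le C(1+m)$.

We multiply \eqref{jacobi} by $\xi^2$, where $\xi=\zeta_2\min\{(2-u)^+,1\}$, and integrate by parts. Since $|\nabla^Su|\le1$, this yields
\begin{equation}\label{gradw}
\int_T|\nabla^Sw|^2\le\int_S\big(4|\nabla^S\xi|^2+2K\xi^2\big)\le C|T'|\le C(1+m).
\end{equation}
Finally we test \eqref{mse} with $\zeta_1w\min\{(1-u)^+,2\}$. Using $w\le W$ and $|\nabla w|\le W|\nabla^Sw|$, and then \eqref{gradw}, we obtain
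\[
\int_{B_1\cap\{|u|<1\}}w\,\frac{|\nabla u|^2}W\le2\int_{B_2\cap\{u<1\}}\big(w+|\nabla w|\big)\le2\int_T\big(1+|\nabla^Sw|\big)\le C(1+m).
\]
Since $wW\le1+w|\nabla u|^2/W$, it follows that $\int_{S_1}w\le C(1+m)$. Now \eqref{wp} gives $\log W(p)\le C(1+m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{split}]
Apply Theorem~\ref{gradest} with $K=0$ to $u+a(1+r(p)+R)$ in $B(p,R)$, and let $R\to\infty$. This gives the gradient bound. By \cite[Theorem 8]{CGMR}, if a complete manifold with $\Ric\ge0$ carries a non-constant entire solution of \eqref{mse} with bounded gradient, then all its tangent cones at infinity split off a line.
\end{proof}

Theorem~\ref{gradest} also gives a local Harnack inequality, of the kind first proved in \cite[Theorem 4.3]{D1} by another method.

\begin{cor}\label{lochar}
Suppose that $\Ric\ge-K/R^2$ in $B(p,2R)$ and that $u\ge0$ solves \eqref{mse} there. Then, with $C=C(n,K)$,
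\[
\sup_{B(p,R)}\min\{u,R\}\le C\inf_{B(p,R)}\min\{u,R\}.
\]
\end{cor}

\begin{proof}
We may assume that $R=1$. By Theorem~\ref{gradest}, there is $L=L(n,K)\ge2$ such that $|\nabla u|\le L$ in $B(p,3/2)\cap\{u\le2\}$. Let $x\in B(p,1)$ and suppose that $u(x)\le1$. Integrating along geodesics from $x$, we see that $u\le2$ and $|\nabla u|\le L$ in $B(x,1/L)$. So (MH), with $a=1/W$, gives
\[
\min\{u,1\}\le C\min\{u(x),1\}\quad\text{in }B\big(x,1/(10L)\big).
\]
This inequality is trivial if $u(x)>1$. The claim follows by applying it a bounded number of times along minimizing geodesics to and from $p$.
\end{proof}

\subsection{Inf-convolution and the Liouville theorem}

For a bounded continuous function $g$ on $M$ and $t>0$, let
\[
Q_tg(x)=\min_{y\in M}\Big(g(y)+\frac{d(x,y)^2}{2t}\Big).
\]
This function is continuous, and $\inf g\le Q_tg\le g$. It is known that $Q_t$ propagates upper bounds for the Laplacian under a lower Ricci bound; see Mondino and Semola \cite[Section 4]{MS}. The operators $\Delta$ and $\cM$ differ only in the direction of the gradient, and this allows us to pass from one to the other.

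\begin{lem}\label{hl}
Suppose that the minimum defining $Q_tg(x)$ is attained at $y$, that $g$ is $C^2$ near $y$, and that $\Ric\ge-k$ along a minimizing geodesic from $y$ to $x$. Put $\theta=kt+1/t$. If $\psi$ touches $Q_tg$ from below at $x$, then
\begin{align}
\Delta\psi(x)&\le\cM g(y)+\theta|\nabla\psi(x)|^2,\label{hl1}\\
\cM\psi(x)&\le\Delta g(y)+\theta|\nabla g(y)|^2.\label{hl2}
\end{align}
\end{lem}

\begin{proof}
Let $\gamma\colon[0,1]\to M$ be the geodesic and let $\ell$ be its length. For a vector field $V$ along $\gamma$, put $\gamma_\ve=\exp_\gamma(\ve V)$. For small $\ve$,
\[
\psi(\gamma_\ve(1))\le g(\gamma_\ve(0))+\frac1{2t}\int_0^1|\gamma_\ve'|^2,
\]
with equality at $\ve=0$. The first variation gives $\nabla g(y)=\gamma'(0)/t$ and $\nabla\psi(x)=\gamma'(1)/t$.

Let $e_1,\dots,e_n$ be a parallel orthonormal frame along $\gamma$ with $\gamma'=\ell e_n$, and let $a,b\in\R$. We add the second variations for $V=e_1,\dots,e_{n-1}$ and for $V(s)=((1-s)a+sb)e_n$. Writing $\psi_{ii}$ and $g_{ii}$ for the components of the Hessians at $x$ and $y$, we obtain
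\[
\sum_{i<n}\psi_{ii}+b^2\psi_{nn}\le\sum_{i<n}g_{ii}+a^2g_{nn}+\frac{k\ell^2+(a-b)^2}t.
\]
Let $W=\sqrt{1+\ell^2/t^2}$, and note that $0\le1-1/W\le\ell/t$. The choices $(a,b)=(1/W,1)$ and $(a,b)=(1,1/W)$ give \eqref{hl1} and \eqref{hl2}, respectively.
\end{proof}

We shall combine \eqref{hl1} with the following consequence of the chain rule. Let $\theta>0$, and suppose that $\Delta\psi\le\theta|\nabla\psi|^2$ at every point of an open set where a function $\psi$ touches $Q_tg$ from below. Then $1-\exp(-\theta Q_tg)$ is superharmonic in that set.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$ be a non-constant entire solution with $u^-=o(r)$. By the maximum principle, $M$ is not compact. After adding a constant, we may assume that
\begin{equation}\label{norm}
u\ge-(1+r)/4\quad\text{and}\quad u\text{ changes sign}.
\end{equation}
Indeed, first arrange that the minimum of $u+(1+r)/4$ is $0$. If $u$ is then nowhere positive, raise it until it changes sign.

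Let $m(R)=-\inf_{B(o,R)}u$, so that $m(R)=o(R)$. We claim that
\begin{equation}\label{decay}
0<m(R)\le(1-c_0)\,m(8R)
\end{equation}
for all large $R$, with $c_0=c_0(n,K,C_H)\in(0,1/2]$. This implies the theorem. Indeed, if $8^{-\kappa}=1-c_0$, then $m(8^jR)\ge8^{j\kappa}m(R)$ for all $j$, and so $u^-$ is not $o(r^\kappa)$.

Take $R$ so large that \eqref{harn} holds, $u$ changes sign in $B(o,R)$, and $m:=m(8R)\le R$. Define
\[
v=u+m,\qquad g=\min\{v^+,m/2\},\qquad\theta=\frac{K+1}m,\qquad s=1-e^{-\theta Q_mg}.
\]
Then $v\ge0$ in $B(o,8R)$, and $s\ge0$ on $M$.

\emph{Step 1: $s$ is superharmonic in $B(o,7R)$.} Let $\psi$ touch $Q_mg$ from below at $x\in B(o,7R)$, and let the minimum defining $Q_mg(x)$ be attained at $y$. Since $0\le g\le m/2$, we have $d(x,y)\le m$. In particular, $y\in B(o,8R)$.

If $g(y)=m/2$, then $Q_mg$ attains its maximum at $x$, and so $\Delta\psi(x)\le0$. If $g(y)<m/2$, then $g=v$ near $y$ and $u(y)<-m/2$. By \eqref{norm}, $1+r(y)>2m$. Thus $1+r>m$ along a minimizing geodesic from $y$ to $x$, and $\Ric\ge-K/m^2$ there by \eqref{qrd}. Now \eqref{hl1} gives $\Delta\psi(x)\le\theta|\nabla\psi(x)|^2$.

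\emph{Step 2: a lower bound on one ball.} By the maximum principle, there is a point $z$ with $r(z)=4R$ and $u(z)>0$, that is, $v(z)>m$. Corollary~\ref{lochar}, applied in $B(z,2R)$, gives $g\ge cm$ in $B(z,R)$. If $x\in B(z,R/2)$ and $y\notin B(z,R)$, then $d(x,y)^2/(2m)\ge m/8$. Therefore $Q_mg\ge cm$, and hence $s\ge c$, in $B(z,R/2)$.

\emph{Step 3: a lower bound on $B(o,R)$.} Choose a smooth domain $U$ with $\bar B(o,2R)\subset U\subset\bar U\subset B(o,3R)$. Let $\tilde s$ be obtained by replacing $s$ in $U$ with the harmonic function that has the same boundary values. Then $\tilde s$ is superharmonic in $B(o,7R)$, $0\le\tilde s\le s$, and $\tilde s=s\ge c$ in $B(z,R/2)$.

Let $z'$ be the point with $r(z')=R/2$ on a minimizing geodesic from $z$ to $o$. We apply (WH) successively in a bounded number of balls of radius $R/100$, with centres spaced $R/200$ apart on the segment from $z$ to $z'$. Together with (VD), this gives $\tilde s(z')\ge c$. Since $\tilde s$ is harmonic in $B(o,2R)$, \eqref{harn} yields
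\[
\frac{K+1}m\,v\ge\theta Q_mg\ge s\ge\tilde s\ge\frac c{C_H}\quad\text{in }B(o,R).
\]
Taking the infimum over $B(o,R)$, we obtain $m-m(R)\ge c_0m$. This is \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{oneend}]
In case (a) we have $r^2\lambda(r)\le2\int_0^\infty s\lambda(s)\,ds$, so \eqref{qrd} holds. In case (b), \eqref{qrd} is clear. In both cases \eqref{harn} follows from Theorem~\ref{gs}, and Theorem~\ref{main} applies.
\end{proof}

\section{Existence results under a lower Ricci bound}

In this section we use Lemma~\ref{hl} in both directions.

\begin{proof}[Proof of Theorem~\ref{equiv}]
Let $\Ric\ge-K$ with $K\ge0$, and put $\theta=K+1$.

Suppose first that $u$ is a solution of \eqref{mse} with $\inf u=0$ and $\sup u=b\in(0,\infty)$. By \eqref{hl1}, the bounded functions
\[
s_1=1-e^{-\theta Q_1u},\qquad s_2=1-e^{-\theta Q_1(b-u)}
\]
are superharmonic. Both have infimum $0$. By Theorem~\ref{gradest}, $u$ is $L$-Lipschitz for some $L$. Let the minima defining $Q_1u(x)$ and $Q_1(b-u)(x)$ be attained at $y_1$ and $y_2$, and put $\ell=d(y_1,y_2)$. Then
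\[
Q_1u(x)+Q_1(b-u)(x)\ge(b-L\ell)^++\ell^2/4.
\]
The right-hand side has a positive lower bound independent of $\ell$. Hence $s_1+s_2\ge c>0$ on $M$. By Lemma~\ref{perron}, there is a harmonic function $h$ with $c-s_2\le h\le s_1$. It is bounded, and it is not constant because $\inf h\le0<c\le\sup h$.

Conversely, let $h$ be a non-constant bounded harmonic function. Its gradient is bounded by Yau's estimate \cite{Y}, so we may assume that $|h|\le1$ and $|\nabla h|\le1$. For $0<\ve\le1/(2\theta)$, let $g=\theta^{-1}\log(1+\theta\ve h)$. Then
\[
\Delta g+\theta|\nabla g|^2=0,\qquad|g-\ve h|\le\theta\ve^2,\qquad|\nabla g|\le2\ve.
\]
The last bound implies $g-2\ve^2\le Q_1g\le g$. By \eqref{hl2}, the function $w=Q_1g+(\theta+2)\ve^2$ is a supersolution for $\cM$. It satisfies
\[
\ve h\le w\le\ve h+(2\theta+2)\ve^2.
\]
The same construction for $-h$, followed by a change of sign, gives a subsolution $v$ with $\ve h-(2\theta+2)\ve^2\le v\le\ve h$. By Lemma~\ref{perron}, there is an entire solution $u$ of \eqref{mse} with $|u-\ve h|\le(2\theta+2)\ve^2$. For small $\ve$ it is not constant.
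\end{proof}

March \cite{Ma} proved that a rotationally symmetric manifold carries non-constant bounded harmonic functions exactly when the integral below is finite. We therefore obtain the following corollary. The sufficiency of the condition on Cartan--Hadamard manifolds was shown in \cite[Theorem 4.1]{CHH}.

\begin{cor}
Let $M$ be $\R^n$ with a smooth metric $dr^2+f(r)^2d\vartheta^2$ whose Ricci curvature is bounded from below. Then \eqref{mse} has a non-constant bounded entire solution if and only if
\[
\int_1^\infty f(s)^{n-3}\int_s^\infty f(t)^{1-n}\,dt\,ds<\infty.
\]
\end{cor}

\section{Optimality of the curvature assumption}

In this section we prove Theorem~\ref{examples}. The examples are shaped like a ladder. Two non-parabolic rails are joined by infinitely many rungs, so there is only one end. The rungs are so long that a harmonic function of finite energy can still separate the rails, as it would separate two non-parabolic ends in \cite{LT}.

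For part (a), let $k=n-1$ and let $Y$ be a point. For part (b), let $k=2$ and $Y=\Ss^2$. We write $\sigma X$ for a manifold $X$ with all lengths multiplied by $\sigma$. Given $\rho\ge\sigma\ge1$, a \emph{horn with data $(\rho,\sigma)$} is the manifold $[0,\infty)\times\Ss^k\times Y$ with a smooth metric
\[
dt^2+f(t)^2g_{\Ss^k}+h(t)^2g_Y
\]
such that
\begin{enumerate}
\item[(H1)] $f\ge\rho$ and $h\ge\sigma$, with equality for $t\le\rho$;
\item[(H2)] $f'=1$ and $h$ is constant for large $t$;
\item[(H3)] $\int_0^\infty f^{-2}\,dt\le4\rho^{-1/2}$.
\end{enumerate}
When $Y$ is a point, we take $h=\sigma=1$.

\subsection{Construction of the horns}

\begin{lem}\label{horna}
Let $Y$ be a point, let $\lambda$ be as in Theorem~\ref{examples}(a), and let $A\ge1$. There are arbitrarily large $\rho$ for which there is a horn with data $(\rho,1)$ and $\Sect\ge-\lambda(A\rho+t)$.
\end{lem}

\begin{proof}
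Since $\int_0^\infty s\lambda(s)\,ds=\infty$, the function $\lambda$ is positive, and there are arbitrarily large $\rho\ge4$ with $\lambda(6A\rho)\ge4\rho^{-5/2}$. Fix such a $\rho$. Choose a smooth function $\mu$ with $0\le\mu(t)\le\frac12\lambda(2At)$, such that $\mu=0$ on $[0,\rho]$ and $\mu(t)\ge\frac14\lambda(2At)$ for $t\ge2\rho$. Let
\[
f_0''=\mu f_0,\qquad f_0(0)=\rho,\qquad f_0'(0)=0.
\]
Then $f_0'(3\rho)\ge\frac14\rho^2\lambda(6A\rho)\ge\rho^{-1/2}$. Thus $f_0$ grows at least linearly, and $\int_0^\infty t\mu(t)\,dt=\infty$ implies $f_0'\to\infty$.

Let $\Theta$ be a smooth concave function with $\Theta(s)=s$ for $s\le1/2$ and $\Theta(s)=1$ for $s\ge2$. Define $f$ by $f(0)=\rho$ and $f'=\Theta(f_0')$. Then (H1) and (H2) hold. So does (H3), because $f'\ge\rho^{-1/2}$ for $t\ge3\rho$.

As long as $f_0'\le2$, we have $f'\ge f_0'/2$, and so $f\ge f_0/2$ and $f''\le f_0''\le2\mu f$. Afterwards $f''=0$. The sectional curvatures lie between $-f''/f$ and $(1-f'^2)/f^2\ge0$. Hence they are at least $-2\mu(t)\ge-\lambda(A\rho+t)$.
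\end{proof}

For the Ricci curvature, the concavity of $h$ can compensate for the convexity of $f$. Doubly warped products and slowly varying cross-sections are used in a related way in \cite{KW} and \cite{CN}.

\begin{lem}\label{hornb}
Let $k=2$ and $Y=\Ss^2$. For every $\sigma\ge1$ and every sufficiently large $\rho$, there are a horn with data $(\rho,\sigma)$ and a number $T\ge\rho$ such that
\[
\Ric\ge-C\rho^{-1/2}\big(\rho^{-2}\mathbf 1_{\{t\le2\rho\}}+T^{-2}\mathbf 1_{\{t\le2T\}}\big),
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
The eigenvalues of the Ricci tensor are
\begin{gather*}
R_1=-\frac{2f''}f-\frac{2h''}h,\qquad R_2=-\frac{f''}f+\frac{1-f'^2}{f^2}-\frac{2f'h'}{fh},\\
R_3=-\frac{h''}h+\frac{1-h'^2}{h^2}-\frac{2f'h'}{fh}.
\end{gather*}
Put $\ve=\rho^{-1/2}$. We define the metric in three stages.

\emph{From a cylinder to a thin cone.} Fix a smooth convex function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi(s)=s-3/2$ for $s\ge2$. For $t\le2\rho$, let $f=\rho\psi$ and $h=\sigma\psi$, where $\psi=1+\ve\chi(t/\rho)$. Since $3\psi'^2\le\rho^{-2}\le\sigma^{-2}$, all $R_i$ are at least $-4\psi''/\psi\ge-C\ve\rho^{-2}$. At $t=2\rho$ the metric joins smoothly to the cone
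\[
f=\ve\tau,\qquad h=\frac\sigma\rho\,\ve\tau,\qquad\text{where }\tau=t+\frac\rho\ve-\frac{3\rho}2\ge t.
\]

\emph{Opening the cone.} Let a dot denote the derivative with respect to $x=\log\tau$, and put $\alpha=\dot f/f$ and $\beta=\dot h/h$. Then
\begin{equation}\label{ric}
\begin{aligned}
\tau^2R_1&=-2(\dot\alpha+\alpha^2-\alpha+\dot\beta+\beta^2-\beta),\\
\tau^2R_2&=\tau^2/f^2-\dot\alpha+\alpha-2\alpha^2-2\alpha\beta,\\
\tau^2R_3&=\tau^2/h^2-\dot\beta+\beta-2\beta^2-2\alpha\beta.
\end{aligned}
\end{equation}
Let $x_0$ correspond to $t=2\rho$. Choose a smooth $\beta\colon[x_0,\infty)\to(0,1]$ that equals $1$ near $x_0$, is a multiple of $e^{-x/8}$ for large $x$, and satisfies
\[
-\beta/8\le\dot\beta\le0,\qquad\frac12\int_{x_0}^\infty\beta(1-\beta)\,dx=\log\frac1\ve.
\]
For small $\ve$ the integral condition can be met: start from a fixed profile that equals $1/2$ on an interval, and lengthen that interval. Put $\alpha=1+\frac12\beta(1-\beta)\in[1,9/8]$. These functions determine $f$ and $h$ for $x\ge x_0$. Using $\beta\ge-8\dot\beta$, we find
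\[
y:=\log\frac\tau f=\frac12\int_x^\infty\beta(1-\beta)\ge4\int_0^{\beta(x)}(1-s)\,ds\ge2\beta.
\]
Also $h\le\ve\tau$ and $|\dot\alpha|\le\beta/16$. Hence \eqref{ric} gives
\begin{align*}
\tau^2R_1&=(2-\alpha)\beta(1-\beta)-(3-2\beta)\dot\beta\ge0,\\
\tau^2R_2&=e^{2y}-1-\dot\alpha-(\alpha-1)(2\alpha+1)-2\alpha\beta\ge\big(4-\tfrac1{16}-\tfrac{13}8-\tfrac94\big)\beta\ge0,\\
\tau^2R_3&\ge\ve^{-2}-5\ge0.
\end{align*}

\emph{Reaching a product.} As $x\to\infty$, $h$ increases to a finite limit $\sigma'$. The positive functions $y$ and $z=\log(\sigma'/h)$ tend to $0$ together with their first two derivatives in $x$. We multiply $y$ and $z$ by $\zeta(\tau/T)$, where $0\le\zeta\le1$ is a fixed smooth function that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. This can only increase $f$ and $h$, and it gives $f=\tau$ and $h=\sigma'$ for $\tau\ge2T$. There $\Ric\ge0$.

As $T\to\infty$, the modified metric satisfies $\alpha\to1$, $\tau/f\to1$, and $\beta,\dot\alpha,\dot\beta\to0$ uniformly on $T\le\tau\le2T$. By \eqref{ric}, $\Ric\ge-\ve T^{-2}$ in this region if $T$ is large. Note that $t\le\tau\le2T$ there.

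Conditions (H1) and (H2) are clear. Since $f\ge\ve\tau$ and $\tau\ge\rho/\ve$ for $t\ge2\rho$, we have $\int_0^\infty f^{-2}\,dt\le2/\rho+1/(\ve\rho)$. This gives (H3).
\end{proof}

\subsection{Assembling the examples}

\begin{proof}[Proof of Theorem~\ref{examples}]
In part (b) it suffices to treat $n=5$, since we may then take the product with a flat torus.

Let $P$ be the cylinder $[-1,1]\times\Ss^k$ with an open ball of radius $1/2$, centred on $\{0\}\times\Ss^k$, removed. It has a left, a right, and an inner boundary component. Fix $A\ge13$ such that the intrinsic diameter of $P$ is at most $A-1$. We use the blocks
\[
V_1=\rho_1\big([-1,1]\times\Ss^k\big)\times\sigma_1Y,\qquad V_j=\rho_jP\times\sigma_jY\quad(j\ge2).
\]
Here $\sigma_1=1$. The numbers $\sigma_j\ge1$ and $\rho_j\ge4^j$ are chosen inductively, always so that Lemma~\ref{horna} or Lemma~\ref{hornb} provides a horn with data $(\rho_j,\sigma_j)$. Let $\Gamma_j$ be the right boundary of $V_j$.

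\emph{The rail.} Attach the horn with data $(\rho_j,\sigma_j)$ to $\Gamma_j$. By (H2), far out it is the product of the exterior of a ball in $\R^{k+1}$ with $\sigma_{j+1}Y$. This defines $\sigma_{j+1}$. Fix an annulus in this exterior region, contained in $\{t\le2T_j'\}$ for some $T_j'\ge\rho_j$.

In normal coordinates, the metric of $\R\times\rho\,\Ss^k$ converges to the Euclidean metric smoothly on compact sets as $\rho\to\infty$. Across the annulus, we interpolate with a radial cut-off function between the Euclidean metric and this metric for $\rho=\rho_{j+1}$. If $\rho_{j+1}$ is large, then on the annulus we have
\[
\Sect\ge-\lambda(A\rho_j+t)\ \text{ in case (a)},\qquad\Ric\ge-\rho_j^{-1/2}(T_j')^{-2}\ \text{ in case (b)}.
\]
Beyond the annulus we keep the metric of the cylinder. At radius $\rho_{j+1}/2$ we cut off the horn and attach the inner boundary of $V_{j+1}$.

Call the truncated horn $H_j$. By the Gauss lemma and the Rauch comparison theorem, its metric has the form
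\begin{equation}\label{hj}
dt^2+g_t+h^2g_Y,\qquad\tfrac12f^2g_{\Ss^k}\le g_t\le f^2g_{\Ss^k}.
\end{equation}
Its length differs from $\rho_{j+1}/2$ by a constant independent of $\rho_{j+1}$. So we may also require the length to be at most $\rho_{j+1}-A\rho_j$.

\emph{The ladder.} To the left boundary of each $V_j$ attach a product cylinder of length $L_j$, where $L_1=\rho_1$ and $L_j=2^j|\Gamma_j|$ for $j\ge2$. Let $M$ be the double of the resulting manifold along the free ends of these cylinders. We call the doubled cylinders \emph{rungs}.

Let $M_\ell$ consist of the first $\ell$ rungs and both copies of $V_1,H_1,\dots,H_{\ell-1},V_\ell$. These compact sets exhaust $M$, and each $H_j$ has length at least $1$, so $M$ is complete. Each $M\setminus M_\ell$ is connected, so $M$ has only one end.

\emph{The curvature.} Choose $o\in V_1$. The diameter of $M_1$ is at most $13\rho_1$. By induction, $r\le A\rho_j$ on both copies of $V_j$, and $r\le A\rho_j+t$ on both copies of $H_j$. The blocks and rungs have non-negative sectional curvature. In case (a) it follows that $\Sect\ge-\lambda(r)$.

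In case (b), let $T_j$ be the number that Lemma~\ref{hornb} gives for the $j$th horn. If $T\in\{\rho_j,T_j,T_j'\}$, then $r\le(A+2)T$ on $H_j\cap\{t\le2T\}$. Since $\rho_j^{-1/2}\le2^{-j}$, we get $\Ric\ge-\lambda(r)$ with
\[
\lambda(s)=C\sum_{j=1}^\infty2^{-j}\sum_{T\in\{\rho_j,T_j,T_j'\}}T^{-2}e^{-s/T}.
\]
This function is continuous and decreasing, and $\int_0^\infty s\lambda(s)\,ds\le3C$.

\emph{The harmonic function.} For a smooth function $v$, let $a_j(v)$ be its mean value over $\Gamma_j$ in the first rail. We claim that
\begin{equation}\label{means}
|a_{j+1}(v)-a_j(v)|^2\le C2^{-j}\int_{H_j\cup V_{j+1}}|\nabla v|^2,
\end{equation}
with $C$ independent of $j$. On $H_j$, consider the means of $v$ over the slices $\{t\}\times\Ss^k\times Y$ with respect to the standard measure. By \eqref{hj} and (H1), the volume density of $H_j$ is at least $cf^2$. By the Cauchy--Schwarz inequality and (H3), the squared difference of the means at the two ends of $H_j$ is at most $C\rho_j^{-1/2}\int_{H_j}|\nabla v|^2$.

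On $V_{j+1}$ we use the Poincar\'e and trace inequalities of the fixed domain $P$, rescaled and averaged over $Y$. They bound the squared difference of the means over the inner and right boundaries by $C\rho_{j+1}^{1-k}\int_{V_{j+1}}|\nabla v|^2$. Since $k\ge2$ and $\rho_j\ge4^j$, \eqref{means} follows.

Let $\phi$ be equal to $1$ on the first rail, equal to $-1$ on the second, and linear along the rungs. Its energy $E=\sum_j2|\Gamma_j|/L_j$ is finite. Let $v_\ell$ be harmonic in $M_\ell$ with $v_\ell=\phi$ on $\p M_\ell$. Then $|v_\ell|\le1$, the energy of $v_\ell$ is at most $E$, and $v_\ell$ is odd under the reflection of the double. As $a_\ell(v_\ell)=1$, \eqref{means} gives
\[
|a_j(v_\ell)-1|\le C\sqrt E\,\sum_{i\ge j}2^{-i/2}\le\frac12
\]
for a fixed large $j$ and all $\ell>j$. A subsequence of $(v_\ell)$ converges locally uniformly to an odd bounded harmonic function $v$ with $a_j(v)\ge1/2$. Thus $v$ is not constant.

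The Ricci curvature of $M$ is bounded from below, so Theorem~\ref{equiv} provides a non-constant bounded entire solution of \eqref{mse}.
\end{proof}

\end{document}
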